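# The Semiclassical Limit up to the Kinetic Threshold in Magnetic Weyl Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in a smooth electromagnetic field, with semiclassical parameter $\varepsilon$. Its scalar and vector potentials are perturbed by arbitrary measurable functions bounded by a second parameter $\lambda$. Elementary perturbation theory shows that the perturbation is negligible if $\lambda\ll\varepsilon$. We prove that Egorov's theorem, with the classical flow of the unperturbed fields, holds in the normalized Hilbert–Schmidt norm as soon as $\lambda\ll\sqrt\varepsilon$. The result is valid in every dimension and requires no regularity, randomness or other structure of the perturbation. An example shows that it fails when $\lambda$ is a fixed large multiple of $\sqrt\varepsilon$. As applications we obtain the Vlasov limit for Fermi gases, classical motion of most wave packets, and quantum ergodicity for all such perturbations.

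## 1 Introduction

A charged particle in a real sample feels two kinds of fields. The applied field varies slowly compared with the de Broglie wavelength, and the ratio of the two lengths is a small parameter $\varepsilon$. Impurities and stray currents add a field which is weak, of strength $\lambda$, but which may vary on any scale. Semiclassical transport theory keeps the first field and discards the second. We determine when this is legitimate if nothing is known about the second field except its size.

Let $A\in C^\infty(\mathbb R^d,\mathbb R^d)$, and let $V\in C^\infty(\mathbb R^d,\mathbb R)$ be bounded below. Put $p=-i\varepsilon\nabla$, $\Pi=p-A$ and $B_{jk}=\partial_jA_k-\partial_kA_j$. We study
$$
H=\tfrac12(\Pi-a)^2+V+v,\qquad \|a\|_\infty+\|v\|_\infty\le\lambda, \tag{1.1}
$$
defined by its quadratic form on $\{\psi\in L^2:\Pi\psi\in L^2\}$. The real measurable potentials $a$ and $v$, and the number $\lambda$, may depend on $\varepsilon$. We write $H_0$ for the operator with $a=v=0$, and
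$$
U(t)=e^{-itH/\varepsilon},\qquad \alpha_t(X)=U(t)^*XU(t).
$$
After the dilation $x\mapsto\varepsilon x$, the potentials $A$ and $V$ become slowly varying, $a$ and $v$ remain arbitrary, and the times of interest are of order $1/\varepsilon$.

The classical system has energy $h(x,\xi)=\frac12\xi^2+V(x)$. Its flow $\Phi_t$ solves the Newton–Lorentz equations
$$
\dot x=\xi,\qquad \dot\xi=B(x)\xi-\nabla V(x).
$$
Observables $f\in C_c^\infty(T^*\mathbb R^d)$ are quantized in the gauge-covariant way [10, 16]:
$$
(\mathrm{Op}^A_\varepsilon(f)\psi)(x)=\frac1{(2\pi\varepsilon)^d}\iint e^{\frac i\varepsilon(x-y)\cdot\xi}\,e^{\frac i\varepsilon\int_{[y,x]}A}\,f\big(\tfrac{x+y}2,\xi\big)\,\psi(y)\,dy\,d\xi .
$$
We denote Schatten norms by $\|\cdot\|_q$. The natural size of $\|\mathrm{Op}^A_\varepsilon(f)\|_2^2$ is $\varepsilon^{-d}$.

### 1.1 Comparison with earlier work

Lein [13] expanded the magnetic Weyl product in a semiclassical parameter and in the coupling to the field, both separately and jointly. Such expansions give Egorov theorems for smooth, slowly varying fields [4, 14]. For weak fields without slow variation, Cornean, Helffer and Purice [3] construct effective quantum Hamiltonians.

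Classical limits are also known for potentials of limited smoothness; see [1, 8, 15] and, for magnetic fields, [2]. These results control the force or its derivatives. In (1.1) the forces $\nabla v$ and $\mathrm da$ are only distributions. Even when they are functions, they may be far larger than the applied forces.

Duhamel's formula allows one to discard $a$ and $v$ if $\lambda\ll\varepsilon$. Fermi's golden rule predicts a collision rate of order $\lambda^2/\varepsilon$, which suggests the much weaker condition $\lambda\ll\sqrt\varepsilon$. For Gaussian random potentials and no applied field, Spohn [17] and Erdős and Yau [7] derived the linear Boltzmann equation at coupling $\sqrt\varepsilon$. Small random perturbations of curved classical dynamics are treated in [11]. These arguments use randomness to suppress coherent multiple scattering. I know of no earlier proof that the Newton–Lorentz law survives every perturbation of size $o(\sqrt\varepsilon)$.

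In place of randomness we use a sum rule. Applying Jensen's inequality to a determinant that is analytic in a momentum parameter is the method of Deift and Killip [5]. It was used in several dimensions by Laptev, Naboko and Safronov [12], and for minors of evolution matrices by Denisov [6]. Theorem 2.3 below belongs to this family.

The momentum parameter comes from Galilean invariance, which the applied fields destroy. We restore the invariance approximately in small cells of space-time, and estimate the defect in trace norm. The choice of norm matters: for a time step $\eta$ the resulting error is $O(\eta^2)$ and can be summed over the steps, whereas the corresponding Hilbert–Schmidt error is only $O(\eta)$.

### 1.2 Main results

**Theorem 1.1 (Egorov theorem up to the kinetic threshold).** *Let $d\ge1$ and suppose that $\lambda^2/\varepsilon\to0$ as $\varepsilon\to0$. Then for all $f\in C_c^\infty(T^*\mathbb R^d)$ and $t\in\mathbb R$,*
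$$
\varepsilon^d\,\big\|U(t)^*\,\mathrm{Op}^A_\varepsilon(f)\,U(t)-\mathrm{Op}^A_\varepsilon(f\circ\Phi_t)\big\|_2^2\longrightarrow0 . \tag{1.2}
$$

The family $(a,v)$ is arbitrary. Hence the convergence is uniform over all perturbations obeying a given bound $\lambda=o(\sqrt\varepsilon)$. That bound cannot be relaxed to $O(\sqrt\varepsilon)$.

**Theorem 1.2 (Optimality).** *Let $d\ge1$ and $A=a=0$, $V=0$. There are a constant $\kappa$ and potentials $v$ with $\|v\|_\infty\le\kappa\sqrt\varepsilon$ such that (1.2) fails for some $f$ and $t$.*

**Remark.** The norm in (1.2) averages over initial states, and no claim is made about every individual state. The proof as given yields no rate of convergence. It also uses that the kinetic energy is quadratic, so it does not cover Bloch bands.

### 1.3 Structure

Section 2 contains the proofs of both theorems. After fixing notation (Section 2.1), we prove the sum rule (Section 2.2) and derive Newton's law in a small cell (Section 2.3). The cells are assembled in Section 2.4, and Theorem 1.2 is proved in Section 2.5. Section 3 gives the applications. Two localization lemmas are proved in the appendices.

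## 2 The semiclassical limit for $\lambda\ll\sqrt\varepsilon$

We work along a fixed sequence $\varepsilon\to0$. We may assume $V\ge0$ and $\varepsilon\le\lambda\le\frac12$. Standard semiclassical Weyl calculus, including the functional calculus of $H_0$, is used as in [18].

### 2.1 Asymptotic notation and localization

For families of operators we write $X\approx Y$ if $\|X-Y\|\to0$, and we set
$$
[\![X]\!]=\limsup_{\varepsilon\to0}\varepsilon^d\|X\|_1 .
$$

For $f\in C_c^\infty$, let $\hat f$ be the ordinary Weyl quantization of $f(x,\xi-A(x))$, multiplied on both sides by a real spatial cutoff that equals $1$ near the support. A comparison of kernels shows that $\hat f\approx\mathrm{Op}^A_\varepsilon(f)$ and $\varepsilon^d\|\hat f-\mathrm{Op}^A_\varepsilon(f)\|_2^2\to0$. Since $\|X\|_2^2\le\|X\|\,\|X\|_1$, Theorem 1.1 follows from
$$
[\![\alpha_t(\hat f)-\widehat{f\circ\Phi_t}]\!]=0 . \tag{2.1}
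$$

The calculus gives
$$
\hat f\hat g\approx\widehat{fg},\qquad [\![\hat f\hat g-\widehat{fg}]\!]=0,\qquad \limsup\|\hat f\|\le\sup|f|,\qquad \varepsilon^d\|\hat f\|_2^2\to(2\pi)^{-d}\!\int|f|^2 .
$$
Multiplying $\hat g$ by $\hat g_1$, where $g_1=1$ on $\operatorname{supp}g$, we obtain two rules that will be used without comment. First, $[\![\hat g]\!]\le\sup|g|\,|\operatorname{supp}g|$. Second, if $X$ is uniformly bounded and $X\hat g\approx0$, then $[\![X\hat g]\!]=0$.

The first lemma needs only $\lambda\to0$. It is proved in Appendix A.

**Lemma 2.1.** *Let $F\in C_c^\infty(\mathbb R)$ and $\theta,b\in C_c^\infty(\mathbb R^d)$.*

*(i) The operator $X=F(H)\theta-\widehat{\theta F(h)}$ satisfies $X\approx0$ and $\Pi X\approx0$.*

*For each $E>0$ there is a speed $c(E)\ge\sqrt{2E}$, increasing in $E$, with the following properties. Let $\operatorname{supp}g\subset\{h\le E\}$. Let $\mathcal N$ be the set of points within distance $c(E)T$ of the spatial projection of $\operatorname{supp}g$. Let $G\in C_c^\infty$ equal $1$ near $\{h\le E,\ x\in\mathcal N\}$. Then, uniformly for $|t|\le T$:*

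*(ii) $U(t)\hat g\approx\hat GU(t)\hat g$.*

*(iii) If $F=1$ near $[0,E]$ and $\theta=1$ near $\mathcal N$, then $\psi(t)=U(t)F(H)\hat g$ satisfies $\theta\psi(t)\approx U(t)\hat g$ and $\|[H,\theta]\psi(t)\|=o(\varepsilon)$. In particular, up to $\approx$, the operator $U(t)\hat g$ depends only on the potentials near $\mathcal N$.*

*(iv) $\alpha_t(b)\hat g\approx b\hat g+\int_0^t\alpha_\sigma\big(\widehat{G\,\xi\cdot\nabla b}\big)\hat g\,d\sigma$.*

By (iii), it suffices to prove (2.1) when $A$ and $V$ have compact support. The second lemma is proved in Appendix B.

**Lemma 2.2.** *Let $A$ and $V$ have compact support, let $\lambda=o(\sqrt\varepsilon)$, and fix $E_0$. There are smooth potentials $a^\flat,v^\flat$, bounded by $C\lambda$, whose Hamiltonian $H^\flat$ and group $U^\flat$ satisfy:*

*(i) $U^\flat(t)\hat g\approx U(t)\hat g$ whenever $\operatorname{supp}g\subset\{h\le E_0\}$.*

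*(ii) For each $E$ there is $K'$ with $\|(1+p^2)\,\mathbf 1(|p|>K')\,\mathbf 1(H^\flat\le E)\|=o(\varepsilon)$.*

We choose $E_0$ above the energies in $\operatorname{supp}f$. Replacing $H$ by $H^\flat$ then does not affect (2.1). We make this replacement in Sections 2.3 and 2.4 and drop the symbol $\flat$.

### 2.2 A sum rule for matrix pencils

Let $S_0=\operatorname{diag}(s_j)$ be a real matrix with all $|s_j|\ge\delta>0$, and let $P=\mathbf 1(S_0>0)$. Subscripts $\pm$ denote blocks with respect to $P$ and $1-P$. For a matrix $X$ of the shape of the $-+$ block, put
$$
|X|_\pm^2=\sum_{s_j<0<s_k}(s_k-s_j)^{\pm1}|X_{jk}|^2 .
$$

**Theorem 2.3.** *Let $M(t)$ and $S_1(t)$ be continuous Hermitian matrices on $[0,T]$, with $\|M_{-+}\|\le\delta/4$ and $\|S_1\|\le\delta/4$. Put $S=S_0+S_1$ and $b^2=|M_{-+}|_-^2+|(S_1)_{-+}|_-^2$. Let $\Psi(w,t)$ solve*
$$
i\partial_t\Psi=(M+wS)\Psi,\qquad \Psi(w,0)=1 .
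$$
*Then*
$$
\int_{\mathbb R}\big\|[P,\Psi(u,T)]\big\|_2^2\,\frac{du}{1+u^2}\le32\pi\int_0^Tb(t)^2\,dt . \tag{2.2}
$$

Nothing is assumed about the diagonal blocks of $M$, the dimension, or the length of the time interval.

*Proof.* **Step 1: A bounded analytic function.** Let $S^+$ be the positive part of $S$, and set
$$
D(w)=\det\Psi_{++}(w,T)\,\exp\Big(iw\int_0^T\operatorname{Tr}S^+\,dt\Big).
$$
This function is entire. The determinant is a matrix element of the exterior power of $\Psi$ of order $\operatorname{rank}P$. For $\operatorname{Im}w\ge0$, the logarithm of the norm of that power grows at rate at most $\operatorname{Im}w\operatorname{Tr}S^+$. Hence $|D|\le1$ in the closed upper half-plane.

For real $u$ the matrix $\Psi$ is unitary, so
$$
|D(u)|^2=\det(1-\Psi_{-+}^*\Psi_{-+})\le\exp\big(-\tfrac12\|[P,\Psi]\|_2^2\big).
$$
The Poisson–Jensen inequality therefore bounds the left side of (2.2) by $-4\pi\log|D(i)|$. It remains to prove that $\log|D(i)|\ge-8\int b^2$.

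**Step 2: The Riccati equation at $w=i$.** Put $N=M+iS$ and $J=2P-1$. A solution of $i\dot\psi=N\psi$ satisfies
$$
\frac d{dt}\langle\psi,J\psi\rangle=\big\langle\psi,(i[M,J]+SJ+JS)\psi\big\rangle\ge\big(\tfrac32\delta-\tfrac12\delta\big)\|\psi\|^2 .
$$
Thus $\Psi_{++}$ is invertible, and $Z=\Psi_{-+}\Psi_{++}^{-1}$ has $\|Z\|\le1$. Moreover $Z(0)=0$ and
$$
i\dot Z=N_{-+}+N_{--}Z-ZN_{++}-ZN_{+-}Z .
$$

We pair this equation with $Z$ and take imaginary parts. The diagonal blocks of $M$ drop out, and $S_0$ contributes $-|Z|_+^2$. The diagonal blocks of $S_1$ and the quadratic term each contribute at most $\frac\delta2\|Z\|_2^2\le\frac14|Z|_+^2$. Also $|N_{-+}|_-\le\sqrt2\,b$. Hence
$$
\tfrac12\tfrac d{dt}\|Z\|_2^2\le\sqrt2\,b\,|Z|_+-\tfrac12|Z|_+^2,
\qquad\text{and so}\qquad \int_0^T|Z|_+^2\le8\int_0^Tb^2 .
$$
Finally,
$$
\tfrac d{dt}\log|\det\Psi_{++}|=\operatorname{Tr}S_{++}+\operatorname{Im}\operatorname{Tr}(N_{+-}Z),
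$$
and $|(N_{+-})^*|_-\le\sqrt2\,b$. By Cauchy–Schwarz,
$$
\log|\det\Psi_{++}(i,T)|\ge\int_0^T(\operatorname{Tr}S_{++}-4b^2)\,dt .
$$

**Step 3: Comparison of traces.** It remains to show that $\operatorname{Tr}S^+\le\operatorname{Tr}S_{++}+4b^2$. Put $X=\mathbf 1(S>0)-P$ and $\Xi=\operatorname{Tr}(|S_0|X^2)$. Since $X$ is a difference of projections,
$$
X_{++}=-(X^2)_{++},\qquad X_{--}=(X^2)_{--}.
$$
Thus $\operatorname{Tr}S_0X=-\Xi$. We also have $|X_{-+}|_+^2\le\Xi$, and therefore $\operatorname{Tr}S_1X\le\frac14\Xi+2b\sqrt\Xi$. It follows that
$$
\operatorname{Tr}S^+-\operatorname{Tr}S_{++}=\operatorname{Tr}SX\le-\tfrac34\Xi+2b\sqrt\Xi\le4b^2 .\qquad\square
$$

### 2.3 Newton's law in a small cell

Fix an energy $E$ and a compact set of base points $x_0$. Choose a real $G\in C_c^\infty$ that equals $1$ on a very large ball in phase space. The ball is to contain all supports and trajectories occurring below; these stay bounded uniformly for $0<\eta\le1$.

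With $z=(x,\xi)$, define the tuples of bounded self-adjoint operators
$$
\mathbf z=(\mathbf x,\boldsymbol\xi)=\widehat{zG},\qquad \mathbf z_\eta=\widehat{(zG)\circ\Phi_\eta}.
$$
Constants $C$ are independent of $\eta$ and $x_0$. Error terms $o(\cdot)$ refer to $\varepsilon\to0$ at fixed $\eta$.

**Proposition 2.4.** *Let $\rho\in C_c^\infty$ satisfy $|\rho|\le1$ and $\operatorname{supp}\rho\subset\{h\le E+1,\ |x-x_0|\le\eta\}$. Then, componentwise,*
$$
[\![(\alpha_\eta(\mathbf z)-\mathbf z_\eta)\hat\rho]\!]\le C\eta^{d+2}.
$$

*Proof.* Put
$$
\Omega=\tfrac12B(x_0),\qquad R(t)=e^{t\Omega},\qquad m(t)=-\int_0^tR(\sigma)^T\nabla V(x_0)\,d\sigma,
$$
and define the vector-valued affine function
$$
\ell_t(x,\xi)=R(t)^T\big(\xi-\Omega(x-x_0)\big)-m(t).
$$
Steps 1–4 prove the approximate conservation law
$$
[\![\big(\alpha_s(\widehat{G\ell_s})-\widehat{G\ell_0}\big)\hat\rho]\!]\le C\eta^{d+2},\qquad 0\le s\le\eta. \tag{2.3}
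$$
We treat the first component. The others follow by relabelling the coordinates.

**Step 1: A moving frame.** Choose a quadratic polynomial $\gamma$ such that $A'=A-\nabla\gamma$ satisfies $A'(x_0+y)=-\Omega y+O(|y|^2)$. Define
$$
\tilde A(t,y)=R^TA'(x_0+Ry)+\Omega y,\qquad \varphi_1(t,y)=\int_0^{y_1}\tilde A_1(t,\sigma,y_2,\dots,y_d)\,d\sigma .
$$
Then $\tilde A=O(|y|^2)$, while $\varphi_1$ and $\partial_t\varphi_1$ are $O(|y|^3)$. Introduce the unitaries
$$
(\mathcal T_t\psi)(y)=e^{-i\varphi(t,y)/\varepsilon}\,\psi(x_0+Ry),\qquad \varphi=\gamma(x_0+Ry)+\varphi_1+m\cdot y-tV(x_0).
$$

We compute the generator of $\mathcal T_tU(t)\mathcal T_0^*$. The phase $\gamma$ replaces $A$ by $A'$. The rotation adds $-\Omega y\cdot p$; completing the square turns the vector potential into $\tilde A$ and changes the scalar potential by $O(|y|^2)$. The remaining phase removes $\tilde A_1$ and the affine part of $V$. The generator is therefore
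$$
\tfrac12(p+m)^2+r+W, \tag{2.4}
$$
where
$$
r=-\tfrac12\sum_{j\ge2}(r_jp_j+p_jr_j)+r_0,\qquad W=-\tfrac12(a'\cdot p+p\cdot a')+v'.
$$
Here $r_j=\tilde A_j-\partial_j\varphi_1$ for $j\ge2$. The functions $r_j(t,y)$ and $r_0(t,y)$ are smooth and independent of $\varepsilon$. They are $O(|y|^2)$, with derivative bounds uniform in $t\in[0,1]$ and $x_0$. The functions $a'$ and $v'$ are $O(\lambda)$ on bounded sets. Note that $r$ does not involve $p_1$.

The operator $X_t=\mathcal T_t^*p_1\mathcal T_t$ has symbol $\ell_{t,1}$ in the variables $(x,\xi)$. Hence
$$
\zeta(X_t)\hat g\approx\widehat{\zeta(\ell_{t,1})g}\qquad\text{for }\zeta\in C_c^\infty(\mathbb R). \tag{2.5}
$$

**Step 2: A periodic model with a momentum cutoff.** Let $c=c(E+3)$. Choose $0\le\rho_2\le1$ equal to $1$ near $\{h\le E+2,\ |x-x_0|\le(2c+2)\eta\}$ and supported in $\{h\le E+3,\ |x-x_0|\le(2c+3)\eta\}$. Choose a spatial cutoff $\theta$ equal to $1$ for $|x-x_0|\le(3c+4)\eta$ and supported in $|x-x_0|\le(3c+5)\eta$.

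Multiply the coefficients of $r$ and $W$ by $\vartheta(y/\eta)$, where $\vartheta$ is a fixed cutoff equal to $1$ for $|y|\le3c+6$. The products are supported in a cube $\mathcal C$ of side $L=C\eta$. Extend them periodically, keep their names, and call the resulting operator (2.4) $\mathsf H(t)$. By scaling, the Fourier coefficients $r_j^{(q)}$, $q\in(2\pi/L)\mathbb Z^d$, satisfy
$$
\sum_j\sum_q|q|\,|r_j^{(q)}|\le C\eta . \tag{2.6}
$$

Fix $\zeta\in C_c^\infty(\mathbb R)$, independent of $\eta$, with $\zeta(u)=u$ on the range of $\ell_{s,1}$ over $\operatorname{supp}\rho_2$, for all $s\le\eta$. For $u\in\operatorname{supp}\zeta$ put
$$
P_u=\mathbf 1(p_1>u),\qquad \chi_u=\mathbf 1(|p-ue_1|\le K).
$$
Let $\mathsf U_u(s)$ solve $i\varepsilon\partial_s\mathsf U_u=\chi_u\mathsf H(s)\chi_u\mathsf U_u$ with $\mathsf U_u(0)=1$. We claim that, for a large $K$ independent of $\eta$,
$$
\mathcal T_sU(s)\hat g\approx\mathsf U_u(s)\mathcal T_0\hat g,\qquad g\in\{\rho,\rho_2\}, \tag{2.7}
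$$
uniformly in $u$ and in $s\le\eta$.

To prove this, take $\psi(s)$ as in Lemma 2.1(iii) and put $\psi'=\mathcal T_s\theta\psi$. By that lemma,
$$
i\varepsilon\partial_s\psi'=\mathsf H\psi'+o(\varepsilon).
$$
By Lemma 2.2(ii), $\psi$ has momenta $|p|\le K'$ up to an error $o(\varepsilon)$ in the norm $\|(1+p^2)\,\cdot\,\|$. The operator $\mathcal T_s\theta$ is bounded in this norm. By non-stationary phase, it enlarges the bound on $|p|$ by at most $1+\sup_{\mathcal C}|\nabla\varphi|$, up to $O(\varepsilon^\infty)$. For large $K$ we therefore have $\|(1+p^2)(1-\chi_u)\psi'\|=o(\varepsilon)$, and so
$$
i\varepsilon\partial_s(\chi_u\psi')=\chi_u\mathsf H\chi_u\psi'+o(\varepsilon).
$$
Duhamel's formula gives (2.7).

**Step 3: The flux through the planes $p_1=u$.** A periodic operator $X$ has Bloch fibres $X_\beta$. Let $\|X\|_{q,L}^q$ be the average of $\|X_\beta\|_q^q$ over the Brillouin zone. The average of a sum over the momenta in a fibre equals $(L/2\pi\varepsilon)^d\int dp$. We have $\|X\mathbf 1_{\mathcal C}\|_2=\|X\|_{2,L}$. By polar decomposition, this implies
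$$
\|\mathbf 1_{\mathcal C}X\mathbf 1_{\mathcal C}\|_1\le\|X\|_{1,L}. \tag{2.8}
$$
We shall prove
$$
\int_{\operatorname{supp}\zeta}\|[P_u,\mathsf U_u(s)]\|_{1,L}\,du\le C(L/\varepsilon)^d\big(\eta^2+o(1)\big). \tag{2.9}
$$

Conjugation by the boost $e^{iuy_1/\varepsilon}$ preserves these norms and turns $P_u$ into $P_0$. Since $r$ does not involve $p_1$, it turns the generator of $\mathsf U_u$, up to a scalar on $\operatorname{Ran}\chi_0$, into
$$
\chi_0\mathsf H\chi_0+u\,\chi_0(p_1-a_1')\chi_0 . \tag{2.10}
$$
The fibres of (2.10) on $\operatorname{Ran}\chi_0$ are finite matrices, of average rank at most $C(L/\varepsilon)^d$.

Let $r_{\rm off}$ be the part of $\chi_0r\chi_0$ that is off-diagonal with respect to $P_0$. Define
$$
M=\chi_0\mathsf H\chi_0-r_{\rm off},\qquad S_0=\operatorname{sgn}(p_1)\max(|p_1|,\delta)\,\chi_0,\qquad S_1=-\chi_0a_1'\chi_0 .
$$
Only $W$ contributes to $M_{-+}$. The hypotheses of Theorem 2.3 therefore hold in almost every fibre if $\delta$ is a large multiple of $\lambda$.

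A Fourier mode $q$ carries a momentum across the plane $p_1=0$ only if that momentum lies in a slab of width $\varepsilon|q_1|$. The part of this slab inside $|p|\le K$ has volume at most $C\varepsilon|q_1|$. The corresponding denominator in $b^2$ is at least $\varepsilon|q_1|$. By Parseval's identity, the average of $b^2$ over the fibres is at most
$$
C(L/\varepsilon)^d\sum_q\big(|a'^{(q)}|^2+|v'^{(q)}|^2\big)\le C(L/\varepsilon)^d\lambda^2 .
$$

Apply Theorem 2.3 on a time interval of length $s/\varepsilon$. The propagator $\Psi_u$ of $M+u(S_0+S_1)$ then satisfies
$$
\int_{\operatorname{supp}\zeta}\|[P_0,\Psi_u]\|_{2,L}^2\,du\le C(L/\varepsilon)^d\,\eta\lambda^2/\varepsilon .
$$
By the rank bound and Cauchy–Schwarz, $\int\|[P_0,\Psi_u]\|_{1,L}\,du=o(\varepsilon^{-d})$.

It remains to compare $M+u(S_0+S_1)$ with (2.10). The difference is $r_{\rm off}+u(p_1\chi_0-S_0)$. Estimating the rank of each Fourier mode by the slab volume and using (2.6), we find
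$$
\|r_{\rm off}\|_{1,L}\le C(L/\varepsilon)^d\varepsilon\eta,\qquad \|p_1\chi_0-S_0\|_{1,L}\le C(L/\varepsilon)^d\delta^2 .
$$
By Duhamel's formula, the two propagators differ in $\|\cdot\|_{1,L}$ by at most $C(L/\varepsilon)^d(\eta^2+\eta\lambda^2/\varepsilon)$. This proves (2.9).

**Step 4: The conservation law.** Let $Y=\alpha_s(\widehat{G\ell_{s,1}})-\widehat{G\ell_{0,1}}$. Apply Lemma 2.1(ii) to $U(s)$ and then to $U(-s)$. Together with (2.5), this gives
$$
Y\hat\rho\approx\hat\rho_2\big(\alpha_s(\zeta(X_s))-\zeta(X_0)\big)\hat\rho .
$$
Now $\zeta(p_1)=\int\zeta'(u)P_u\,du$, and $\mathcal T_0\hat g\approx\mathbf 1_{\mathcal C}\mathcal T_0\hat g$ for $g=\rho,\rho_2$. By (2.7),
$$
Y\hat\rho\approx\int\zeta'(u)\,\hat\rho_2\mathcal T_0^*\,\mathbf 1_{\mathcal C}\,\mathsf U_u^*[P_u,\mathsf U_u]\,\mathbf 1_{\mathcal C}\,\mathcal T_0\hat\rho\,du .
$$
The estimates (2.8) and (2.9), with $L=C\eta$, yield (2.3).

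**Step 5: Newton's law.** Write $O_k$ for any family $Y$ with $[\![Y\hat\rho]\!]\le C\eta^{d+k}$. Then $\boldsymbol\xi$ and $\alpha_s(\boldsymbol\xi)$ are $O_0$, and $\mathbf x-x_0=O_1$. By Lemma 2.1(iv), up to a term with $[\![\,\cdot\,\hat\rho]\!]=0$,
$$
\alpha_s(\mathbf x)=\mathbf x+\int_0^s\alpha_\sigma(\boldsymbol\xi)\,d\sigma. \tag{2.11}
$$
In particular $\alpha_s(\mathbf x)=\mathbf x+O_1$.

Since $\alpha_s(\hat G)\hat\rho\approx\hat\rho$, we can rewrite (2.3) as
$$
\alpha_s(\boldsymbol\xi)=\Omega\big(\alpha_s(\mathbf x)-x_0\big)+R(s)\big(\boldsymbol\xi-\Omega(\mathbf x-x_0)+m(s)\big)+O_2 .
$$
Expanding $R$ and $m$ gives
$$
\alpha_s(\boldsymbol\xi)=\boldsymbol\xi+\Omega\big(\alpha_s(\mathbf x)-\mathbf x\big)+s\Omega\boldsymbol\xi-s\nabla V(x_0)+O_2 .
$$
Thus $\alpha_s(\boldsymbol\xi)=\boldsymbol\xi+O_1$. Inserting this into (2.11), and then returning to the last display, we get
$$
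\alpha_\eta(\mathbf x)=\mathbf x+\eta\boldsymbol\xi+O_2,\qquad \alpha_\eta(\boldsymbol\xi)=\boldsymbol\xi+\eta\big(B(x_0)\boldsymbol\xi-\nabla V(x_0)\big)+O_2 .
$$
On $\operatorname{supp}\rho$, the classical flow $\Phi_\eta$ has the same expansion with an error $O(\eta^2)$. This proves the proposition. $\square$

### 2.4 Proof of the main theorem

It suffices to prove (2.1) at a time $T>0$. Negative times then follow by applying the result to $f\circ\Phi_{-T}$. Put $f_t=f\circ\Phi_t$, and choose $E$ with $\operatorname{supp}f\subset\{h\le E\}$.

Choose $g_0$ equal to $1$ near $\{h\le E\}$ over a large spatial ball. The ball is to contain all points within distance $c(E)$ of the spatial supports of the $f_t$, $0\le t\le T$. Choose $0\le g\le1$ equal to $1$ on $\operatorname{supp}g_0$. Both functions can be taken with compact support in $\{h\le E+1\}$.

**Step 1: Summing over cells.** A spatial partition of unity writes $g$ as a sum of $O(\eta^{-d})$ symbols of the kind in Proposition 2.4. Therefore
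$$
[\![(\alpha_\eta(\mathbf z)-\mathbf z_\eta)\hat g]\!]\le C\eta^2 . \tag{2.12}
$$

**Step 2: Nonlinear observables.** For $k\in\mathbb R^{2d}$,
$$
e^{ik\cdot\alpha_\eta(\mathbf z)}-e^{ik\cdot\mathbf z_\eta}=i\int_0^1e^{i\sigma k\cdot\alpha_\eta(\mathbf z)}\;k\cdot(\alpha_\eta(\mathbf z)-\mathbf z_\eta)\;e^{i(1-\sigma)k\cdot\mathbf z_\eta}\,d\sigma .
$$
Expanding the exponential in its power series shows that $e^{ik\cdot\mathbf z_\eta}\hat g_0\approx\hat g\,e^{ik\cdot\mathbf z_\eta}\hat g_0$. Thus (2.12) implies
$$
[\![(e^{ik\cdot\alpha_\eta(\mathbf z)}-e^{ik\cdot\mathbf z_\eta})\hat g_0]\!]\le C|k|\eta^2 .
$$

Write $f_t(z)=\int\tilde f_t(k)e^{ik\cdot z}\,dk$. The functions $\tilde f_t$ form a bounded set in Schwartz space. Let $0\le t\le T-\eta$. The calculus and Lemma 2.1(ii) give
$$
\int\tilde f_t(k)\,e^{ik\cdot\mathbf z_\eta}\hat g_0\,dk\approx\hat f_{t+\eta},\qquad
\int\tilde f_t(k)\,e^{ik\cdot\alpha_\eta(\mathbf z)}\hat g_0\,dk\approx\alpha_\eta(\hat f_t)\hat g_0 .
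$$
By the adjoint form of Lemma 2.1(ii), we also have $[\![\alpha_\eta(\hat f_t)(1-\hat g_0)]\!]=0$. Consequently,
$$
[\![\alpha_\eta(\hat f_t)-\hat f_{t+\eta}]\!]\le C\eta^2 .
$$

**Step 3: Summing over time steps.** Take $\eta=T/n$. The maps $\alpha_t$ preserve the trace norm, so telescoping gives
$$
[\![\alpha_T(\hat f)-\hat f_T]\!]\le CT^2/n .
$$
The left side does not depend on $n$, so it vanishes. This proves (2.1) and Theorem 1.1. $\square$

### 2.5 Optimality of the threshold

*Proof of Theorem 1.2.* It suffices to treat $d=1$. In higher dimensions, let $v$ depend only on $x_1$ and use product symbols; Egorov's theorem is exact in the free variables. In this proof, constants are independent of $\kappa$ once $\varepsilon$ is small enough.

**Step 1: A Bragg mirror for each energy.** Put $\nu=\sqrt\varepsilon$. For integers $0\le j\le1/\nu$ let
$$
E_j=1+j\nu,\qquad I_j=(j\nu,(j+1)\nu),\qquad v_j(x)=\kappa\nu\cos\big(2\sqrt{2E_j}\,x/\varepsilon\big).
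$$
Set $v=v_j$ on $I_j$ and $v=0$ elsewhere. The first gap of the Mathieu operator $H_j=\frac12p^2+v_j$ has edges $E_j\pm\frac12\kappa\nu+O(\kappa^2\nu^2)$. Hence $\|(H_j-E_j)^{-1}\|\le3/(\kappa\nu)$. With $\langle p\rangle=(1+p^2)^{1/2}$, the resolvent identity gives
$$
\|\langle p\rangle(H_j-E_j)^{-1}\mathbf 1_{I_j}\|_2\le C\big\|\langle p\rangle(\tfrac12p^2-E_j-i\kappa\nu)^{-1}\mathbf 1_{I_j}\big\|_2\le\frac C{\nu\sqrt\kappa}.
$$

Choose a real $F\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}F(\cdot-j)^2=1$, and put $F_j=F((H-E_j)/\nu)$. Let $\phi_j$ rise smoothly from $0$ to $1$ within the middle third of $I_j$. Let $\theta_j\in C_c^\infty(I_j)$ equal $1$ near that third. Both are rescalings of fixed functions.

The operator $(H_j-E_j)\theta_jF_j=\theta_j(H-E_j)F_j+[H,\theta_j]F_j$ has range supported in $I_j$ and norm $O(\nu)$. Therefore
$$
\|\langle p\rangle\theta_jF_j\|_2^2\le C/\kappa .
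$$

**Step 2: An almost conserved observable.** Set $X=\sum_jF_j\phi_jF_j$, so that $0\le X\le1$. By Step 1, $\|F_j[H,\phi_j]F_j\|_1\le C\nu/\kappa$. Summing over $j$ and integrating in time gives
$$
\varepsilon\|\alpha_t(X)-X\|_1\le C|t|/\kappa . \tag{2.13}
$$

Choose fixed smooth steps $\sigma_+\le\phi_j\le\sigma_-$ with values in $[0,1]$, such that $\sigma_-=0$ for $x\le-1$ and $\sigma_+=1$ for $x\ge3$. The commutator estimate (A.1) gives $\|[F_j,\sigma_\pm]\|\le C\nu$. By Cauchy–Schwarz,
$$
\Big\|\sum_jF_j\sigma_\pm F_j-\sigma_\pm\sum_jF_j^2\Big\|\le\Big(\sum_j\|[F_j,\sigma_\pm]\|^2\Big)^{1/2}=O(\sqrt\nu).
$$

Take a real $f\neq0$ supported in $\{x<-1,\ \xi>0,\ 1<h<2\}$. Choose $t$ so that $f_{-t}=f\circ\Phi_{-t}$ is supported in $\{x>3\}$. By Lemma 2.1(i) and the last display,
$$
\varepsilon\operatorname{Tr}(\hat fX\hat f)\to0,\qquad \varepsilon\operatorname{Tr}(\hat f_{-t}X\hat f_{-t})\to\frac1{2\pi}\int f^2 .
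$$
If (1.2) held at time $-t$, then $\varepsilon\operatorname{Tr}(\hat f\alpha_t(X)\hat f)$ would tend to the second limit. For large $\kappa$ this contradicts (2.13). $\square$

## 3 Application to Fermi gases, wave packets and eigenfunctions

Throughout this section we assume $\lambda^2/\varepsilon\to0$.

### 3.1 Fermi gases and wave packets

**Corollary 3.1.** *Let $0\le\Gamma_\varepsilon\le1$ with $\operatorname{Tr}\Gamma_\varepsilon=O(\varepsilon^{-d})$. Suppose that $(2\pi\varepsilon)^d\operatorname{Tr}(\Gamma_\varepsilon\mathrm{Op}^A_\varepsilon(f))\to\int fn_0$ for all $f\in C_c^\infty$. Then $U(t)\Gamma_\varepsilon U(t)^*$ converges in the same sense to $n_0\circ\Phi_{-t}$, the solution of the Vlasov equation in the applied fields.*

*Proof.* We have $\|\Gamma_\varepsilon\|_2^2=O(\varepsilon^{-d})$. Apply Cauchy–Schwarz and (1.2). $\square$

For $z=(x,\xi)$, define the coherent state
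$$
\psi_z(y)=(\pi\varepsilon)^{-d/4}\exp\Big(\tfrac i\varepsilon(\xi+A(x))\cdot y-\tfrac1{2\varepsilon}|y-x|^2\Big).
$$

**Corollary 3.2.** *For every compact $\mathcal K\subset T^*\mathbb R^d$, every $f\in C_c^\infty$ and every $t$,*
$$
\int_{\mathcal K}\big\|\big(\mathrm{Op}^A_\varepsilon(f)-f(\Phi_t(z))\big)U(t)\psi_z\big\|^2\,dz\to0 .
$$
*Thus all wave packets follow their classical trajectories, except for a set of initial points whose measure tends to zero.*

*Proof.* Combine (1.2) with two standard facts: $\int\|X\psi_z\|^2dz=(2\pi\varepsilon)^d\|X\|_2^2$, and $\|(\hat f_t-f_t(z))\psi_z\|\to0$ uniformly on $\mathcal K$. $\square$

### 3.2 Quantum ergodicity

Let $I$ be a bounded open interval of regular values attained by $h$, and suppose that $\{h\le\sup I\}$ is compact. Assume that $\Phi_t$ is ergodic on almost every shell $h^{-1}(E)$, $E\in I$. Write $\bar f(E)$ for the Liouville average of $f$ over that shell. For smooth Hamiltonians, the following result goes back to Helffer, Martinez and Robert [9].

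**Corollary 3.3.** *Let $\psi_n$ be orthonormal eigenfunctions of $H$ with eigenvalues $E_n$ in a fixed compact interval $I'\subset I$. Then for all $f\in C_c^\infty$,*
$$
\varepsilon^d\sum_n\big|\langle\psi_n,\mathrm{Op}^A_\varepsilon(f)\psi_n\rangle-\bar f(E_n)\big|^2\to0 .
$$

*Proof.* Let $\theta\in C_c^\infty(\mathbb R^d)$ equal $1$ near $\{V\le\sup I\}$. The localization identity
$$
\langle(1-\theta)\psi_n,(H-E_n)(1-\theta)\psi_n\rangle=\tfrac12\varepsilon^2\|(\nabla\theta)\psi_n\|^2
$$
shows that $\|(1-\theta)\psi_n\|\to0$ uniformly in $n$.

Let $F\in C_c^\infty(I)$ equal $1$ on $I'$. By Lemma 2.1(i), $\|\psi_n-\widehat{F(h)}\psi_n\|\to0$ uniformly in $n$. In particular the sum has $O(\varepsilon^{-d})$ terms. By the same lemma, its $n$th term is $|\langle\psi_n,\hat g\psi_n\rangle|^2+o(1)$, where $g=F(h)(f-\bar f(h))$.

These matrix elements are unchanged when $\hat g$ is replaced by $\alpha_t(\hat g)$. By Theorem 1.1 and dominated convergence, the upper limit of the normalized sum is at most
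$$
\limsup\varepsilon^d\Big\|\frac1T\int_0^T\alpha_t(\hat g)\,dt\Big\|_2^2=(2\pi)^{-d}\Big\|\frac1T\int_0^Tg\circ\Phi_t\,dt\Big\|_{L^2}^2 .
$$
The right side tends to zero as $T\to\infty$, by the mean ergodic theorem. $\square$

## Appendix A: Propagation estimates

We prove Lemma 2.1. Put $\mathcal R=(H+1)^{-1}$ and $\Pi_a=\Pi-a$.

**Part (i).** Let $q_n=\theta(h+1)^{-n}$, quantized in the same way as above. Then $(H_0+1)\hat q_{n+1}=\hat q_n+O(\varepsilon)$, and $H-H_0$ is $O(\lambda)$ as a form. Hence $\mathcal R\hat q_n-\hat q_{n+1}\to0$ as a map from $L^2$ into the form domain. By induction, the same is true of $\mathcal R^n\theta-\hat q_n$ for $n\ge1$. Now write $F(H)=\mathcal RF_1(\mathcal R)$ and approximate $F_1$ uniformly by polynomials.

**Part (ii).** Let $\phi$ be real, smooth and bounded, with bounded derivatives. Then
$$
[H,\phi]=-\tfrac{i\varepsilon}2(\nabla\phi\cdot\Pi_a+\Pi_a\cdot\nabla\phi),\qquad [[H,\phi],\phi]=-\varepsilon^2|\nabla\phi|^2 .
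$$
It follows that $\|[\phi,\mathcal R]\|\le C\varepsilon\|\nabla\phi\|_\infty$ and $\|[\phi,[\phi,\mathcal R]]\|=O(\varepsilon^2)$. For $k(\tau)=\int\tilde k(s)e^{is\tau}ds$ in $C_c^\infty$, Duhamel's formula gives
$$
\|[\phi,k(\mathcal R)]\|\le C\varepsilon\|\nabla\phi\|_\infty\int|s\,\tilde k(s)|\,ds,\qquad \|[\phi,[\phi,k(\mathcal R)]]\|=O(\varepsilon^2). \tag{A.1}
$$

Choose a real $k$ such that $H_E=k(\mathcal R)$ agrees with $H$ on $\operatorname{Ran}\mathbf 1(H\le E+1)$. By (i), $U(t)\hat g\approx e^{-itH_E/\varepsilon}\hat g$. Let $|\nabla\phi|\le1$ and fix $\mu>0$. Taylor's formula and (A.1) show that
$$
\|e^{\mu\phi}H_Ee^{-\mu\phi}-H_E\|\le c\mu\varepsilon+O(\varepsilon^2),
$$
where $c=c(E)$ is independent of $\mu$ and $\phi$. Therefore
$$
\limsup\|e^{\mu\phi}e^{-itH_E/\varepsilon}e^{-\mu\phi}\|\le e^{c\mu|t|}.
$$

Let $\theta=1$ near $\mathcal N$. We can choose $\phi\ge0$ vanishing on the spatial support of $g$, with $\phi\ge cT+\delta'$ on $\operatorname{supp}(1-\theta)$ for some $\delta'>0$. This gives
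$$
\limsup\|(1-\theta)U(t)\hat g\|\le Ce^{-\mu\delta'}.
$$
Letting $\mu\to\infty$, we obtain $U(t)\hat g\approx\theta U(t)\hat g$. If $F=1$ near $[0,E]$, then (i) yields
$$
U(t)\hat g\approx\theta F(H)U(t)\hat g\approx\widehat{\theta F(h)}\,U(t)\hat g .
$$
Choosing $\theta$ and $F$ so that $G=1$ on $\operatorname{supp}\theta F(h)$ proves (ii).

**Parts (iii) and (iv).** The relation $\theta\psi(t)\approx U(t)\hat g$ has just been shown. Let $F_1\in C_c^\infty$ equal $1$ on $\operatorname{supp}F$. Then $\psi=F_1(H)\psi$ and $\psi\approx\hat G\psi$. By (i), for every $b\in C_c^\infty(\mathbb R^d)$,
$$
\tfrac i\varepsilon[H,b]\psi=\big(\nabla b\cdot\Pi_a-\tfrac{i\varepsilon}2\Delta b\big)F_1(H)\psi\approx\widehat{G\,\xi\cdot\nabla b}\;\psi .
$$
Integrating the Heisenberg equation gives (iv). Taking $b=\theta$, and $G$ with spatial support disjoint from $\operatorname{supp}\nabla\theta$, gives $[H,\theta]\psi=o(\varepsilon)$.

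If a second Hamiltonian has the same potentials near $\operatorname{supp}\theta$, then $\theta\psi$ solves its Schrödinger equation up to $o(\varepsilon)$. Duhamel's formula completes the proof of (iii). $\square$

## Appendix B: Removing high frequencies

We prove Lemma 2.2. Let $\omega\in C_c^\infty(\mathbb R^d)$ be real, even, equal to $1$ on the unit ball and supported in the ball of radius $2$. Define $a^\flat$ and $v^\flat$ by applying the Fourier multiplier $\omega(\varepsilon q/K)$ to the functions $a$ and $v$. Then $a^\flat$, $v^\flat$ and $\varepsilon\nabla a^\flat$ are $O(\lambda)$. The constant $K$ is chosen below.

For a given $E$, put
$$
\mathsf e=\mathbf 1(H\le E),\qquad \mathsf e^\flat=\mathbf 1(H^\flat\le E),\qquad \mathsf e_0=\mathbf 1(H_0\le E+1).
$$
Since $A$ and $V$ are smooth with compact support, the functional calculus provides a constant $K_0$ such that $\mathsf e_0$ and $\Pi\mathsf e_0$ have range in $\{|p|\le K_0\}$, up to $O(\varepsilon^\infty)$ in every semiclassical Sobolev norm.

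**Step 1: Comparison of spectral projections.** The operator $X=(1-\mathsf e_0)\mathsf e$ satisfies
$$
(H_0+1)X-X(H+1)=-(1-\mathsf e_0)(H-H_0)\mathsf e .
$$
Multiply on the left by $(H_0+1)^{-1/2}$. For $Y=(H_0+1)^{1/2}X$ this gives $\|Y\|\le\frac{E+1}{E+2}\|Y\|+O(\lambda)$. The same argument applies to $H^\flat$. Hence
$$
\|\langle p\rangle(1-\mathsf e_0)\mathsf e\|+\|\langle p\rangle(1-\mathsf e_0)\mathsf e^\flat\|=O(\lambda). \tag{B.1}
$$

**Step 2: Proof of (i).** Take $E=E_0+1$ and $K>2K_0$. Multiplication by $a-a^\flat$ or $v-v^\flat$ does not couple two momenta in $\{|p|\le K_0\}$. The terms quadratic in $a$ and $a^\flat$ are $O(\lambda^2)$. Thus $\mathsf e_0(H-H^\flat)\mathsf e_0=O(\lambda^2+\varepsilon^\infty)$.

The difference $H-H^\flat$ is $O(\lambda)$ as a form, so (B.1) gives
$$
\mathsf e^\flat(H-H^\flat)\mathsf e=O(\lambda^2+\varepsilon^\infty)=o(\varepsilon).
$$
By Duhamel's formula, $\mathsf e^\flat(U(t)-U^\flat(t))\mathsf e\approx0$. Lemma 2.1(i) and (ii) show that $\hat g\approx\mathsf e\hat g$, and that multiplication by $\mathsf e^\flat$ changes $U(t)\hat g$ and $U^\flat(t)\hat g$ only by $o(1)$. This proves (i).

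**Step 3: Proof of (ii).** Now $K$ is fixed and $E$ is arbitrary. We have $\|(H^\flat-H_0)\langle p\rangle^{-1}\|=O(\lambda)$. By (B.1),
$$
(H^\flat-H_0)\mathsf e^\flat=(H^\flat-H_0)\mathsf e_0\mathsf e^\flat+O(\lambda^2).
$$
Up to $o(\varepsilon)$, the right side has range in $\{|p|\le K_0+2K\}$. For large $E_1$, the functional calculus of $H_0$ therefore gives
$$
\mathbf 1(H_0>E_1)(H^\flat-H_0)\mathsf e^\flat=o(\varepsilon).
$$

The operator $X=\mathbf 1(H_0>E_1)\mathsf e^\flat$ thus satisfies $(H_0+1)X-X(H^\flat+1)=o(\varepsilon)$. Since $E_1>E$, we conclude as in Step 1 that $\|(H_0+1)X\|=o(\varepsilon)$. By ellipticity, $\|(1+p^2)X\|=o(\varepsilon)$. Finally, for large $K'$,
$$
(1+p^2)\,\mathbf 1(|p|>K')\,\mathbf 1(H_0\le E_1)=O(\varepsilon^\infty).
$$
Adding the two contributions proves (ii). $\square$
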